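\documentclass[runningheads,11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathsf{X}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lab}{\mathsf{label}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\LPF}{\mathsf{LPF}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\la}{\leftarrow}

\begin{document}
\title{Linear Time Order-Preserving Suffix Tree Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The order-preserving suffix tree indexes the fragments of a numeric
sequence by the relative order of their values. For a sequence of
length $n$, the fastest known construction takes $\Oh(n\log\log n)$
expected time and leaves some edges unlabelled. The best known bound
for the complete tree is $\Oh(n\sqrt{\log n})$. We give a Las Vegas
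algorithm that builds the complete tree, with sorted children, in
$\Oh(n)$ expected time and $\Oh(n)$ words of space over any polynomial
integer alphabet. It needs neither suffix links nor a general-purpose
predecessor structure.
\end{abstract}

\section{Introduction}

Two sequences of numbers match in the \emph{order-preserving} sense if
their elements stand in the same relative order, as those of $(3,7,5)$
and $(1,6,2)$ do. Kubica et al.~\cite{kubica} and Kim et al.~\cite{kim}
brought this notion into string processing. It models searches for
trends and melodies, where shape matters and absolute values do not.
The basic index for this kind of matching is the \emph{order-preserving
suffix tree} of Crochemore et al.~\cite{opindex}. It has been used to
compute longest common and longest previous factors~\cite{opindex},
periods~\cite{periods}, squares~\cite{squares} and frequent patterns in
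time series~\cite{mining}.

Ordinary suffix trees can be built in linear time over integer
alphabets~\cite{farach}. With randomization, so can parameterized
suffix trees~\cite{ch}. To our knowledge, the same question for
order-preserving suffix trees has been open since they were introduced
in 2013.

\paragraph{Related work.}
There are two obstacles. First, deleting the first symbol can turn a
branching node into a non-branching one, so the suffix links of
McCreight's algorithm~\cite{mcc} may have no target. Cole and
Hariharan~\cite{ch} overcame this by adding auxiliary nodes. Second,
the characters of the tree are not written in the input. Each one says
where a new value falls among the values of a window, so reading it is
a predecessor search.

Crochemore et al.~\cite{opindex} run the algorithm of Cole and
Hariharan and keep the current window in a dynamic predecessor
structure. This takes $\Oh(n\log\log n)$ expected time, or
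$\Oh(n\log^2\log n/\log\log\log n)$ time in the worst case. Their tree
is \emph{incomplete}: one outgoing edge of each node may lack its
label. For a complete tree they give an $\Oh(n\sqrt{\log n})$ time
algorithm. We know of no better bounds for polynomial alphabets.

Our starting point is an idea that K\"arkk\"ainen, Kempa and
Puglisi~\cite{kkp} used for LZ77 factorization. They keep the positions
seen so far in a sorted linked list, stored as an array $\Phi$ indexed
by position. Adding a position changes two entries of $\Phi$, and one
neighbour of the new position gives the other by a single lookup.

\paragraph{Our contribution.}
We build the complete tree in $\Oh(n)$ expected time
(Theorem~\ref{thm:main}). The algorithm has three parts.

First, we let both ends of the $\Phi$ list move. The list of a window
describes its shape and changes in $\Oh(1)$ places per move. It
therefore provides both the next character and a rolling fingerprint,
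and the fingerprint replaces suffix links. Every move takes constant
amortized time, except that ranges of the input must be sorted from
time to time.

Second, we make this sorting cheap. Radix sort is too slow for one
short range, and the ranges are not known in advance. We show that
$\sqrt n$ windows can run in lock-step on one shared tree, so that
their ranges can be sorted together.

Third, we recover all edge labels from the unlabelled tree in
deterministic linear time (Theorem~\ref{thm:labels}). This also lowers
the deterministic bound for the complete tree to
$\Oh(n\log^2\log n/\log\log\log n)$. Deterministic linear time for the
whole construction remains open.

Several ingredients are borrowed. Describing a symbol by its two
neighbours goes back to~\cite{kubica,kim}. The sliding window, and
testing an edge without knowing its label, are from~\cite{opindex}.
Gawrychowski and Uzna\'nski~\cite{gu} used predecessor offsets as a
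signature that changes little when a window slides. Our fingerprints
follow Karp and Rabin~\cite{kr}, and fingerprints identify trie nodes
in~\cite{zfast}. Following a parallel schedule in order to batch
expensive calls is familiar from parametric search~\cite{megiddo}.

\section{Preliminaries}

\paragraph{Strings.}
The input is a string $\X[1..n]$, $n\ge4$, of integers bounded by a
polynomial in $n$. After a radix sort we may assume $\X[k]\in[1..n]$.
The model is the word RAM with words of $\Theta(\log n)$ bits.
\emph{Suffix $i$} is $\X[i..n]$, and the \emph{window} $(i,\ell)$ is
$\X[i..i+\ell-1]$, where $\ell\ge0$ and $i+\ell\le n+1$.

Strings $U$ and $V$ of equal length are \emph{isomorphic} if
$U[a]\le U[b]\Leftrightarrow V[a]\le V[b]$ for all $a,b$. Let
$\lcp(i,q)$ be the largest $\ell$ for which $(i,\ell)$ and $(q,\ell)$
are isomorphic windows. For example, if $\X=(3,7,5,1,6,2,8)$ then
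$\lcp(1,4)=3$. Isomorphism is an equivalence relation and is inherited
by substrings, so
\begin{align}
 \lcp(i,k)&\ge\min\{\lcp(i,q),\lcp(q,k)\}, \label{eq:ultra}\\
 \lcp(i+1,q+1)&\ge\lcp(i,q)-1\qquad(i,q<n). \label{eq:shift}
\end{align}

\paragraph{The $\Phi$ list.}
For positions $k,k'$ write $k\prec k'$ if $(\X[k],k)$ is
lexicographically smaller than $(\X[k'],k')$. The dummy position $0$
precedes all others. For a position $k$ of a given window, $\Phi[k]$ is
the $\prec$-predecessor of $k$ in that window, or $0$ if there is none.
We set $\Phi[0]$ to the $\prec$-largest position of the window, or to
$0$ if the window is empty. Thus $\Phi$ is a circular list.

Let $j=i+\ell\le n$. The \emph{neighbours} of $j$ in the window
$(i,\ell)$ are its $\prec$-predecessor $\alpha$ and its
$\prec$-successor $\beta$ among the positions of the window. A missing
neighbour is $0$. The observation of~\cite{kkp} is that
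\begin{equation}\label{eq:kkp}
 \beta=\Phi^{-1}[\alpha],
\end{equation}
and that the assignments $\Phi[\beta]\la j$ and $\Phi[j]\la\alpha$
produce the list of $(i,\ell+1)$.

Given a range $[i..i']$ sorted by $\prec$, the neighbours of every
$j\in[i..i']$ in $(i,j-i)$ can be found in linear time. They are the
previous and next smaller values (PSV/NSV) of $j$ in the sorted array
of positions, which one pass with a stack computes~\cite{ci,kkp}.

\paragraph{Labels.}
If $i+\ell=n+1$, then $\lab(i,\ell)$ is the special symbol $\$$.
Otherwise $\lab(i,\ell)=(a,b,e)$. Here $a=\alpha-i+1$ and
$b=\beta-i+1$, with $0$ used for a missing neighbour. The flag $e$ is
$1$ if $\alpha\ne0$ and $\X[\alpha]=\X[i+\ell]$, and $0$ otherwise. In
the example, $\lab(1,3)=(0,1,0)$ and $\lab(4,3)=(2,0,0)$.

The predicate $\texttt{Test}(q,\ell,c)$ is false if $c=\$$ or
$q+\ell>n$. Otherwise, for $c=(a,b,e)$, it is true if both of the
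following hold:
\begin{itemize}
\item $a=0$, or $e=1$ and $\X[q+a-1]=\X[q+\ell]$, or $e=0$ and
      $\X[q+a-1]<\X[q+\ell]$;
\item $b=0$, or $\X[q+\ell]<\X[q+b-1]$.
\end{itemize}
It takes constant time and does not need $\lab(q,\ell)$.

\begin{lemma}\label{lem:test}
Let $i\ne q$, $\lcp(i,q)\ge\ell$ and $c=\lab(i,\ell)$. The following
are equivalent: (a)~$\lcp(i,q)>\ell$; (b)~$\lab(q,\ell)=c$;
(c)~$\texttt{Test}(q,\ell,c)$ is true.
\end{lemma}
\begin{proof}
If one of the two windows ends at $n$, all three statements are false.
Otherwise (a)$\Rightarrow$(b)$\Rightarrow$(c) by the definitions.
Assume (c). Every position $k$ of $(i,\ell)$ satisfies
$k\preceq\alpha$, or $\beta\ne0$ and $\beta\preceq k$. In the first
case, the comparison of $\X[k]$ with $\X[i+\ell]$ is determined by $e$
and the comparison of $\X[k]$ with $\X[\alpha]$. In the second case
$\X[k]\ge\X[\beta]>\X[i+\ell]$. By (c), the same deductions hold in the
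isomorphic window $(q,\ell)$, which gives (a). \qed
\end{proof}

\paragraph{The tree.}
The \emph{order-preserving suffix tree} of $\X$ is the compacted trie
of the $n$ sequences
\[
 \lab(i,0),\ \lab(i,1),\ \ldots,\ \lab(i,n+1-i),\qquad i\in[1..n].
\]
All internal nodes, including the root, are branching, and \emph{depth}
means string depth. By Lemma~\ref{lem:test}, the lowest common ancestor
(LCA) of two leaves $i\ne q$ has depth $\lcp(i,q)$. The root has
depth~$1$.

The \emph{unlabelled} tree consists of the topology, the leaf numbers
and the depths. The \emph{complete} tree also stores the first label of
each edge. Its children are sorted by where the new symbol falls among
the values of the window, with $\$$ first. Labels are sometimes encoded
by counting smaller and equal symbols instead. That encoding gives the
same tree and the same order, but we do not compute the counts.

\paragraph{Tools.}
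We use three standard results.
\begin{itemize}
\item Let every node of a given rooted $s$-node tree start as a
  singleton set. An operation either unites the sets of a node and its
  parent, or finds the topmost node in the set of a given node. Any $t$
  such operations can be executed online in $\Oh(s+t)$ time and
  $\Oh(s)$ space~\cite{gt}.
\item After linear time preprocessing of a tree, LCA and level ancestor
  queries take constant time~\cite{lca,la}.
\item A dictionary with keys of $\Oh(1)$ words can be kept in linear
  space, with constant time lookups and constant expected amortized
  time insertions~\cite{dph}.
\end{itemize}

In a forest with edge weights in $[0..n]$, let $\mu(i,k)$ be the least
weight on the path between $i\ne k$, or $0$ if there is no path. The
\emph{Cartesian tree}~\cite{dlw} of the forest represents $\mu$, and is
built as follows. If the forest is disconnected, join its components to
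a dummy vertex by edges of weight $0$. Process the edges by decreasing
weight. For each edge, unite the two components it joins and create a
node with that weight above them. Finally, merge every node into its
parent if their weights are equal. Then $\mu(i,k)$ is the weight of the
LCA of $i$ and $k$. With counting sort and~\cite{gt}, a forest on $n$
vertices is processed in $\Oh(n)$ time.

It therefore suffices to find a weighted spanning tree on the suffixes
with $\mu=\lcp$. Its Cartesian tree is the unlabelled suffix tree.
Write $\lcp_{\hi}(i,k)=\min\{\hi,\lcp(i,k)\}$.

\begin{lemma}\label{lem:span}
List a set of suffixes in any order. Join each suffix $i$ but the first
to an earlier suffix $q_i$ that maximizes $\lcp_{\hi}(i,q_i)$, by an
edge of weight $\ell_i=\lcp_{\hi}(i,q_i)$. In the resulting tree
$\mu=\lcp_{\hi}$.
\end{lemma}
\begin{proof}
By induction on the list, it suffices to show that
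$\lcp_{\hi}(i,k)=\min\{\ell_i,\lcp_{\hi}(q_i,k)\}$ for each earlier
$k\ne q_i$. Inequality~(\ref{eq:ultra}) gives ``$\ge$''. Conversely,
$\lcp_{\hi}(i,k)\le\ell_i$ by the choice of $q_i$, and hence
$\lcp_{\hi}(q_i,k)\ge\lcp_{\hi}(i,k)$ by~(\ref{eq:ultra}). \qed
\end{proof}

\section{Sliding the $\Phi$ List}

There are two \emph{moves} on a window $(i,\ell)$. \texttt{Append}
turns it into $(i,\ell+1)$, and \texttt{Drop}, for $\ell>0$, turns it
into $(i+1,\ell-1)$. Each is one insertion or deletion in the $\Phi$
list, so a sum over the links of the list is easy to maintain.

\paragraph{Fingerprints.}
Choose a prime $p\in[n^5,2n^5]$; sampling and testing finds one in
polylogarithmic expected time. Choose $x,y\in\mathbb{Z}_p$ independently
and uniformly at random. For positions $k,k'$ define
\[
 w(k,k')=\begin{cases}
   0 & \text{if $k=0$ or $k'=0$,}\\
   2x^ky^{k'} & \text{if $k,k'\ne0$ and $\X[k]=\X[k']$,}\\
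   x^ky^{k'} & \text{otherwise.}
 \end{cases}
\]
The \emph{fingerprint} of a window with list $\Phi$ is
\[
 \fp(i,\ell)=(xy)^{n-i}\sum_{k=i}^{i+\ell-1}w(k,\Phi[k])\bmod p .
\]
We tabulate the powers of $x$ and $y$ up to exponent $n$ once, in
$\Oh(n)$ time.

\begin{lemma}\label{lem:fp}
Isomorphic windows have equal fingerprints. With probability at least
$1-2/n$, all non-isomorphic windows of equal length have different
fingerprints.
\end{lemma}
\begin{proof}
View $\fp(i,\ell)$ as a polynomial in $x$ and $y$. It has one monomial
$x^{n+k-i}y^{n+\Phi[k]-i}$ for each pair of $\prec$-consecutive
positions of the window, and the coefficient tells whether their values
are equal. The polynomial thus records exactly the sorted order of the
offsets and the ties. So two windows of equal length have the same
polynomial if and only if they are isomorphic.

The total degree is at most $4n$, so two distinct polynomials agree at
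$(x,y)$ with probability at most $4n/p$~\cite{schwartz}. There are at
most $n^3/2$ pairs of windows of equal length. \qed
\end{proof}

\paragraph{Finding the neighbours.}
It remains to find where an appended position belongs. We reduce this
to \emph{requests}, each of which asks for a range of positions to be
sorted by $\prec$. The cost of serving requests is left to
Section~\ref{sec:batch}.

\begin{lemma}\label{lem:window}
A window of initial length $\ell_0$ can be maintained under $M$ online
moves, with $\Phi$, $\Phi^{-1}$, the label and the fingerprint available
before each move. Apart from serving requests, this takes
$\Oh(M+\ell_0+1)$ time, and space linear in the largest window length.

At most one request is made before each move. Its range contains the
current window and depends only on that window. The ranges have total
length $\Oh(M+\ell_0+1)$.
\end{lemma}
\begin{proof}
We divide the moves into epochs. An epoch that starts at window
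$(i,\ell)$ lasts $h=\max\{\ell,1\}$ moves. It begins by requesting the
range $R=[i..\min\{n,i+\ell+h-1\}]$. Call the positions of the starting
window \emph{old} and the other positions of $R$ \emph{new}. During the
epoch only old positions are dropped. Before each move, the position
following the window is a new position or $n+1$.

From the sorted range we build three structures in $\Oh(h)$ time,
indexing all arrays relative to $i$.
\begin{enumerate}
\item The arrays $\Phi$ and $\Phi^{-1}$ of the starting window, and the
  sum of $w$ over its links.
\item For each new position $j$, its $\prec$-predecessor $P[j]$ among
  the new positions to the left of $j$, or $0$. This is a PSV
  computation.
\item The set union structure of~\cite{gt} on a path, which consists of
  the root $0$ followed by $R$ in the order $\prec$. Each new position
  is united with its parent at once. Each old position is united with
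  its parent when it is dropped.
\end{enumerate}
Suppose that $j\le n$ follows the current window. The window consists
of the surviving old positions and all new positions to the left of
$j$. The predecessor of $j$ among the former is the topmost node in the
set of $j$, and among the latter it is $P[j]$. The $\prec$-larger of
the two is $\alpha$, and (\ref{eq:kkp}) gives $\beta$. We now have the
label and can insert $j$.

\texttt{Drop} is a deletion from a doubly linked list. Either move adds
or subtracts three terms of the sum, so the fingerprint is also
available in constant time.

An epoch costs $\Oh(h)$, and $|R|\le2h$. Every epoch but the last has
exactly $h$ moves, and the last has $h\le M+\ell_0+1$. \qed
\end{proof}

\section{Inserting Suffixes Without Suffix Links}\label{sec:insert}

We now compute the edges required by Lemma~\ref{lem:span}. While suffix
$i$ is being inserted, we hold a window $(i,\ell)$ and a \emph{witness}
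$q$, which is an earlier suffix with $\lcp(i,q)\ge\ell$. The window
grows as long as some earlier suffix matches it. Then we pass to suffix
$i+1$ with witness $q+1$, as (\ref{eq:shift}) allows. We never locate
the window in a tree. Its fingerprint tells us whether the tree
branches there.

\paragraph{Runs.}
We need the procedure in some generality. A \emph{run} has bounds
$1\le\lo<\hi$ and processes the set $I=[1..n+1-\lo]$ of suffixes of
length at least $\lo$. The set $I$ is cut into intervals called
\emph{pieces}. It is processed in a linear order $\lhd$ that is
increasing within each piece and satisfies
\begin{equation}\label{eq:order}
 q\lhd i,\quad q+1\in I,\quad\text{$i$ and $i+1$ in the same piece}
 \quad\Longrightarrow\quad q+1\lhd i+1 .
\end{equation}
For $i\in I$, let $\first(i)$ be the $\lhd$-first $k\in I$ with
$\lcp(i,k)\ge\lo$, possibly $i$ itself. These values are given to the
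run.

Each piece has a \emph{cursor} $(i,\ell,q)$, whose window is maintained
by Lemma~\ref{lem:window}. Initially $i$ is the first position of the
piece and $\ell=\lo-1$. All cursors share two dictionaries $N$ and $E$,
which start empty. To process a suffix, we apply the procedure of
Fig.~\ref{fig:move} to the cursor of its piece until it performs a
\texttt{Drop}.

\begin{figure}[th]
\begin{tabbing}
00: \=\qquad\=\qquad\=\qquad\=\qquad\=\kill
\textbf{Algorithm} \texttt{Move}\\
1:\>\textbf{if} $\ell<\lo$ \textbf{then}\\
2:\>\>\texttt{Append}; $q\la\first(i)$; \textbf{return}\\
3:\>\textbf{if} $q\ne i$ \textbf{then}\\
4:\>\>\textbf{if} $\ell<\hi$ \textbf{then}\\
5:\>\>\>$f\la\fp(i,\ell)$; $c\la\lab(i,\ell)$\\
6:\>\>\>\textbf{if} $N[\ell,f]$ is defined \textbf{then}
   \qquad // the tree branches here\\
7:\>\>\>\>\textbf{if} $E[\ell,f,c]$ is defined \textbf{then}
   $q\la E[\ell,f,c]$ \textbf{else} $q\la N[\ell,f]$\\
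8:\>\>\>\textbf{if} $\texttt{Test}(q,\ell,c)$ \textbf{then}
   \{\texttt{Append}; \textbf{return}\}\\
9:\>\>\>\textbf{if} $N[\ell,f]$ is undefined \textbf{then}
   $N[\ell,f]\la q$\\
10:\>\>\>$E[\ell,f,c]\la i$\\
11:\>\>\textbf{output} $(q_i,\ell_i)\la(q,\ell)$\\
12:\>\texttt{Drop}; $q\la q+1$
\end{tabbing}
\caption{One move of the cursor $(i,\ell,q)$. \texttt{Append} increments
$\ell$. \texttt{Drop} increments $i$ and decrements $\ell$.}
\label{fig:move}
\end{figure}

Whatever the fingerprints are, $q\lhd i$ and $q+\ell\le n+1$ hold on
lines 4--11. Indeed, the values stored under length $\ell$ are already
processed suffixes of length at least $\ell$, and line~12 preserves
both properties by (\ref{eq:order}) unless the next move resets $q$.
So the run is always well defined. Its output is a forest with an edge
of weight $\ell_i$ from $i$ to the earlier suffix $q_i$.

\paragraph{Correctness.}
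Line~6 has a \emph{false hit} if it finds an entry that was created for
a window not isomorphic to $(i,\ell)$. Until the first false hit, all
entries whose keys begin with $(\ell,f)$ are written and read by windows
of a single isomorphism class. The dictionaries then behave as if they
were keyed by classes.

\begin{lemma}\label{lem:run}
Suppose that no false hit occurs before suffix $i$ is dropped. If
$\first(i)=i$, nothing is output for $i$. Otherwise
$\ell_i=\lcp_{\hi}(i,q_i)=\max_{k\lhd i}\lcp_{\hi}(i,k)$.
\end{lemma}
\begin{proof}
For $\ell\in[\lo..\hi-1]$, divide the already processed suffixes of
length at least $\ell$ into \emph{groups} by the isomorphism class of
their first $\ell$ symbols. Divide each group into \emph{branches} by
$\lab(\cdot,\ell)$. We maintain two invariants.
\begin{enumerate}
\item[(A)] A group with one branch has no dictionary entries. In a group
  with several branches, the $N$ entry is a member of one branch. Every
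  other branch has a member stored in $E$ under the label of that
  branch, and the group has no further entries.
\item[(B)] On lines 4--11 we have $\lcp(i,q)\ge\ell$.
\end{enumerate}
Invariant (B) is established by line~2. It is preserved on line~7 by
(A), on line~8 by Lemma~\ref{lem:test}, and on line~12 by
(\ref{eq:shift}).

If $\first(i)=i$, no witness with $\ell\ge\lo$ exists. The cursor
therefore reaches $i$ with $\ell=\lo-1$, sets $q=i$, and drops $i$
without output. Suffix $i$ only forms new groups, so (A) persists.

Otherwise let $L=\max_{k\lhd i}\lcp_{\hi}(i,k)\ge\lo$. By (B), $\ell$
never exceeds $L$. Suppose that $\lo\le\ell<L$. Then the group matching
$(i,\ell)$ has a branch with label $c$, and we claim that $q$ lies in
that branch on line~8. If the group has one branch, this follows from
(B). If it has several, then by (A) the branch is represented either by
$E[\ell,f,c]$ or, when that entry is undefined, by $N[\ell,f]$. The test
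therefore succeeds, and the window grows until $\ell=L$. There either
$L=\hi$ or the test fails by Lemma~\ref{lem:test}. In both cases the
output is as claimed.

Finally, suffix $i$ adds a branch to an existing group only at length
$L$, and only if $L<\hi$. Lines 9 and~10 restore (A) for that group.
\qed
\end{proof}

By Lemma~\ref{lem:span}, a run without false hits outputs one tree for
each value of $\first$, and $\mu=\lcp_{\hi}$ within each tree.

\paragraph{Detecting false hits.}
Whenever line~7 replaces $q$ by a different suffix $q'$, we record the
triple $(q,q',\ell)$. After the run we build the Cartesian tree of the
output forest and check that $\mu(q,q')\ge\ell$ for every triple. This
takes $\Oh(n)$ time plus constant time per move.

\begin{lemma}\label{lem:check}
The check succeeds if and only if the run had no false hit.
\end{lemma}
\begin{proof}
Without false hits, each triple has $\lcp(q,q')\ge\ell$, where
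$\lo\le\ell<\hi$. So $q$ and $q'$ are in the same tree and
$\mu(q,q')\ge\ell$.

Otherwise consider the first false hit, made while processing $i$. The
window $(q,\ell)$ is isomorphic to $(i,\ell)$, while $(q',\ell)$ belongs
to the other class that owns the entry. Hence $\lcp(q,q')<\ell$, and the
triple is recorded. Both $q$ and $q'$ precede $i$. Each suffix is
attached only to an earlier one, so a path between $q$ and $q'$ can use
only suffixes preceding $i$. Their outputs are correct by
Lemma~\ref{lem:run}. By Lemma~\ref{lem:span}, $\mu(q,q')$ is therefore
$0$ or $\lcp(q,q')$, and the check fails. \qed
\end{proof}

\section{Getting Rid of the Sorting Cost}\label{sec:batch}

Let $B=\lceil\sqrt n\rceil$. A radix sort in base $B$ serves up to $B$
requests of total length $s$ in $\Oh(s+B)$ time. It stably sorts the
listed positions $k$ by request number and then by $\X[k]$, which
together make three digits. The additive $B$ is harmless if a request
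is long, or if many requests share it. We make one run of each kind.

\paragraph{Short matches.}
The first run has $\lo=1$ and $\hi=B$. Its pieces have $B$ positions
each, except that the last may be shorter. Write a suffix as
$i=tB+r+1$ with $0\le r<B$, so that $t$ is its piece. The order $\lhd$
is the lexicographic order of the pairs $(r,t)$. Single symbols are all
isomorphic, so $\first(i)=1$ for all $i$.

Condition (\ref{eq:order}) holds. If $q$ and $q+1$ are in the same
piece, both pairs have their first component incremented. If not, $q+1$
has $r=0$ while $i+1$ has $r>0$.

We do not execute the moves in the order given in
Section~\ref{sec:insert}. Instead we proceed in \emph{ticks}. In each
tick we first serve the pending requests of all cursors with one radix
sort. Then every unfinished cursor makes exactly one move, in order of
increasing~$t$.

\begin{lemma}\label{lem:lock}
The execution in ticks makes the same moves, with the same outputs and
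recorded triples, as the run of Section~\ref{sec:insert}. It has at most
$3B$ ticks.
\end{lemma}
\begin{proof}
A move at window length $\ell$ accesses only its own cursor and
dictionary keys that begin with $\ell$. Two moves therefore commute if
they belong to different cursors and have different lengths. This holds
even in the presence of false hits.

Every cursor starts with $r=\ell=0$. \texttt{Append} increments $\ell$,
and \texttt{Drop} increments $r$ and decrements $\ell$, so each move
increases $2r+\ell$ by one. Take the moves of the original run and
rearrange them by $(2r+\ell,t)$. Moves of the same cursor keep their
relative order. Moves of the same length are now ordered by $(r,t)$,
which is also their original order. So only commuting moves have been
exchanged.

The rearranged sequence is the execution in ticks, with tick number
$2r+\ell$. Since $r<B$ and $\ell\le B$, this number is below $3B$. \qed
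\end{proof}

There are at most $B$ cursors, each making at most $3B$ moves in
$\Oh(B)$ words of space. By Lemma~\ref{lem:window}, the requests have
total length $\Oh(B^2)$. The radix sorts add $\Oh(B)$ per tick. The run
thus takes $\Oh(B^2)=\Oh(n)$ expected time and $\Oh(n)$ space.

If its check succeeds, we have a spanning tree $T_1$ on all suffixes
with $\mu=\lcp_B$. Call two suffixes \emph{$B$-equivalent} if they are
equal or their $\lcp$ is at least $B$. The edges of $T_1$ of weight $B$
form a spanning tree of each $B$-equivalence class, so a traversal finds
the classes.

\paragraph{Long matches.}
The second run has $\lo=B$, $\hi=n+1$, a single piece, and text order as
$\lhd$. Here $\first(i)$ is the smallest suffix in the $B$-equivalence
class of $i$. The run makes at most $2n$ moves. Its window always has
length at least $B-1$, and so does every request. Each request can
therefore be served at once, in time linear in its length. This run too
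takes $\Oh(n)$ expected time and $\Oh(n)$ space.

If its check succeeds, we have a new spanning tree of each
$B$-equivalence class, now with $\mu=\lcp$. Suffixes shorter than $B$
form singleton classes and need no edges.

\begin{theorem}\label{thm:unlabelled}
The unlabelled order-preserving suffix tree can be built by a Las Vegas
algorithm in $\Oh(n)$ expected time and $\Oh(n)$ words of space.
\end{theorem}
\begin{proof}
Make the two runs. If a check fails, start again with new $x$ and $y$.
By Lemmas~\ref{lem:fp} and~\ref{lem:check}, an attempt succeeds with
probability at least $1-2/n\ge1/2$. Each attempt takes $\Oh(n)$ expected
time for any $x$ and $y$.

After a successful attempt, replace the edges of $T_1$ of weight $B$ by
the edges of the second run. The result is again a spanning tree. Within
a class, $\mu=\lcp$. A path between different classes uses the same
edges of weight below $B$ as it did in $T_1$, so its minimum is still
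$\lcp_B$, which for such a pair equals $\lcp$. The Cartesian tree of
this spanning tree is the unlabelled suffix tree. \qed
\end{proof}

\section{Filling in the Labels}

Sliding a window gives the labels of only some of the edges. We obtain
the others by induction on depth. A label is determined by the
corresponding label one symbol shorter. If the tree does not branch at
that shorter length, all siblings share the shorter label, so one of
them can supply it.

\begin{theorem}\label{thm:labels}
Given $\X$ and its unlabelled order-preserving suffix tree, the complete
tree can be computed deterministically in $\Oh(n)$ time and space.
\end{theorem}
\begin{proof}
For $i\ge2$ let $\LPF[i]=\max_{q<i}\lcp(i,q)\ge1$. If $u$ is the highest
node whose smallest leaf is $i$, then $\LPF[i]$ is the depth of the
parent of $u$. One traversal thus computes $\LPF$. Every internal node
$v$ has at least two children, so the traversal also finds a leaf $i(v)$
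below $v$ with $\LPF[i(v)]$ equal to the depth of $v$.

By (\ref{eq:shift}), $\LPF[i+1]\ge\LPF[i]-1$. A single window can
therefore visit $(i,\LPF[i])$ for $i=2,\ldots,n$ in at most $2n$ moves.
We use Lemma~\ref{lem:window} without fingerprints. The moves are known
in advance, so all requests can be listed first and served by one radix
sort in base $n$. At each visited window with $\LPF[i]\ge2$ we record
\[
 c_i=\lab(i+1,\LPF[i]-1).
\]
If the current label is $\$$, so is $c_i$. Otherwise $c_i$ is given by
the current neighbours, after replacing $\alpha$ by $\Phi[i]$ if
$\alpha=i$, and $\beta$ by $\Phi^{-1}[i]$ if $\beta=i$.

Now process the internal nodes by increasing depth. Let $v$ have depth
$\ell$, and let $k$ be any leaf below a given child of $v$. The edge to
that child needs $\lab(k,\ell)$. For $\ell=1$ we compute it directly.
For $\ell\ge2$ we put $i=i(v)$ and first find $c=\lab(k+1,\ell-1)$. By
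(\ref{eq:shift}) there are two cases.
\begin{itemize}
\item $k=i$ or $\lcp(k+1,i+1)\ge\ell$. Then $c=c_i$, by
  Lemma~\ref{lem:test}.
\item $k\ne i$ and $\lcp(k+1,i+1)=\ell-1$. Then the LCA of leaves $k+1$
  and $i+1$ has depth $\ell-1$ and has already been processed. The label
  $c$ is on its edge towards leaf $k+1$, which a level ancestor query
  finds.
\end{itemize}
If $c=\$$ then $\lab(k,\ell)=\$$. Otherwise $c$ gives the neighbours of
$j=k+\ell$ among the positions $k+1,\ldots,j-1$. Position $k$ replaces
the neighbour on its side of $j$ if that neighbour is missing or is
further from $j$ in the order $\prec$. So each edge takes constant time.

It remains to sort the children. Fix one leaf $k$ below $v$. Give the
label $\$$ the key $(0,0)$, a label with $a=0$ the key $(0,1)$, and any
other label $(a,b,e)$ the key $(\X[k+a-1],1-e)$. These keys order the
children by where the new symbol falls among the values of $(k,\ell)$.
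One radix sort by node and key sorts all children of all nodes. \qed
\end{proof}

Theorems~\ref{thm:unlabelled} and~\ref{thm:labels} together give the
main result.

\begin{theorem}\label{thm:main}
The complete order-preserving suffix tree of a string of length $n$ over
a polynomial integer alphabet can be built by a Las Vegas algorithm in
$\Oh(n)$ expected time and $\Oh(n)$ words of space.
\end{theorem}

Applying Theorem~\ref{thm:labels} to the deterministic incomplete tree
of~\cite{opindex} instead gives the complete tree in
$\Oh(n\log^2\log n/\log\log\log n)$ worst case time.

\section{Applications}

The following uses of the tree are known or standard~\cite{opindex}.
With Theorem~\ref{thm:main}, each needs only $\Oh(n)$ expected time for
its computation or preprocessing.

\paragraph{Suffix sorting and factorization.}
The leaves in order form the order-preserving suffix array, and LCA
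queries give any $\lcp(i,q)$ in constant time. The array $\LPF$ was
computed in the proof of Theorem~\ref{thm:labels}. It yields the
order-preserving analogue of the greedy LZ77 factorization.

\paragraph{Longest common factor.}
Given strings $Y$ and $Z$, build the tree of $\X=YZ$. For each
$i\le|Y|$, the largest $\lcp$ with a suffix starting in $Z$ is attained
at the nearest such leaf to the left or to the right. Truncate this
value at $|Y|-i+1$ and maximize over $i$. The result is the length of
the longest isomorphic substrings of $Y$ and $Z$.

\paragraph{Indexing.}
Store the edges in a dictionary keyed by node and label. Given a pattern
of length $m$ and its sorted order, a PSV/NSV pass gives all its labels.
Descend by these labels until reaching a leaf or a node of depth at
least $m$, and verify one leaf below it by $m$ calls of \texttt{Test}.
If an edge is missing or a test fails, the pattern does not occur.
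Otherwise the leaves below are exactly its $\mathit{occ}$ occurrences.
The query takes $\Oh(m+\mathit{occ})$ time.

\section{Future Work}

We use randomness for the fingerprints and for the dictionaries. The
main remaining problem is a deterministic construction in linear time
and space. As far as we know, this is open for parameterized suffix
trees as well.

The algorithm has not been implemented. It would be useful to know
whether the lock-step schedule pays off in practice, or whether sorting
each short range directly is faster on real time series.

Finally, the argument of Lemma~\ref{lem:lock} uses little about
order-preserving matching. It may help with other variants of the suffix
tree whose characters are costly to compute one at a time but cheap to
compute in bulk.

\end{document}
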